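\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathscr H}
\newcommand{\cL}{\mathscr L}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\veps}{\varepsilon}
\newcommand{\lQ}{\underline Q}
\newcommand{\uQ}{\overline Q}
\newcommand{\lZ}{\underline Z}
\newcommand{\uZ}{\overline Z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand*\di{\mathop{}\!\mathrm{d}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newtheorem*{question*}{Question}
\newtheorem*{recall*}{Recall}
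\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Zador's theorem and the ambient space]{Zador's theorem on metric spaces\\ and the role of the ambient space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zador's theorem describes the error made in approximating a measure on $\R^d$ by $N$ atoms as $N\to\infty$. Ayd{\i}n extended it to $m$-rectifiable measures on Euclidean space and to $1$-rectifiable measures on metric spaces, under a hypothesis called \emph{quantizability}.

We prove a local form of Zador's theorem on general metric spaces, in which quantizability is necessary as well as sufficient, and we characterize quantizability by the masses of balls. This gives the exact asymptotics for rectifiable measures on Banach spaces with the Radon--Nikodym property, for absolutely continuous measures on $\mathsf{RCD}$ spaces, and on equiregular sub-Riemannian manifolds. For $m$-rectifiable measures on arbitrary metric spaces we find the optimal lower and upper bounds in terms of tangent norms. For every $m\ge3$ and every order $1\le p<\infty$ these bounds can differ: the constant depends on the ambient space, and the limit can fail to exist even on a compact space.
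\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Polish metric space, let $p\in[1,\infty)$, and let $\M^p_+(X)$ be the set of finite Borel measures on $X$ with finite $p$th moments. The $N$th \emph{quantization error} of $\mu\in\M^p_+(X)$ is
\[ e_{N,p}(\mu):=\inf_{S\subseteq X,\ 1\le\#S\le N}e_p(\mu;S),\qquad e_p(\mu;S)^p:=\int_X d(x,S)^p\di\mu(x). \]
It equals the $p$-Wasserstein distance from $\mu$ to the measures with at most $N$ atoms. For $s>0$, the \emph{quantization coefficients} $\lQ_{p,s}(\mu)$ and $\uQ_{p,s}(\mu)$ are the lower and upper limits of $N^{1/s}e_{N,p}(\mu)$; we write $Q_{p,s}(\mu)$ when they agree. A superscript, as in $e^{[X]}_{N,p}$, specifies the space from which $S$ is chosen. Throughout, $p':=sp/(s+p)$, where $s$ is the dimension under consideration.

Following Ayd{\i}n \cite{Ayd25}, we call $\mu$ \emph{$(p,s)$-quantizable} if $\uQ_{p,s}(\mu_k)\to0$ whenever $\mu_k\le\mu$ and $\mu_k(X)\to0$. We call $\mu$ \emph{$m$-rectifiable} if it is concentrated on countably many Lipschitz images of Borel subsets of $\R^m$. Such a measure decomposes as $\mu=\rho\cH^m+\mu^\bot$ with $\mu^\bot\perp\cH^m$. Answering a conjecture of Graf and Luschgy \cite[Rem.~13.13]{GL00}, Ayd{\i}n proved that a $(p,m)$-quantizable $m$-rectifiable measure satisfies
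\begin{equation}\label{eq:zador}
Q_{p,m}(\mu)=C_{p,m}\Big(\int\rho^{\frac m{m+p}}\di\cH^m\Big)^{1/p'}
\end{equation}
if $X$ is a Euclidean space, or if $m=1$ \cite[Thms.~1.7, 1.8]{Ayd25}. The case $X=\R^m$ is \emph{Zador's theorem}. On general metric measure spaces he obtained lower and upper bounds with different constants \cite[Thm.~1.4]{Ayd25}. He also suggested, as a heuristic, that on metric spaces $C_{p,m}$ should become a function of the tangent norm. This leads to the following problem.

\begin{question*}
Let $\mu$ be a $(p,m)$-quantizable $m$-rectifiable measure on a Polish metric space. Does $Q_{p,m}(\mu)$ exist? If it does, is it determined by $\rho$ and the tangent norms?
\end{question*}

We show that both answers are negative for every $m\ge3$ and every $p$, and we identify the statements that do hold. The question remains open for $m=2$.

\subsection{Main definitions and results}

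\subsubsection{Zador's theorem in local form}
Let $B_t(x)$ denote an open ball, let $\omega_s:=\pi^{s/2}/\Gamma(1+s/2)$, and let $X_s$ be the set of points at which the density
\[ \vartheta(x):=\lim_{t\to0}\frac{\mu(B_t(x))}{\omega_st^s} \]
exists in $(0,\infty)$. A \emph{$t$-net} of a compact set $K$ is a finite set $\Sigma\subseteq K$ with $d(\cdot,\Sigma)\le t$ on $K$, and $N(K;t)$ is the least size of a $t$-net. A set is \emph{$s$-negligible} if it is covered by countably many compact sets $K$ with $N(K;t)=o(t^{-s})$ as $t\to0$.

\begin{defin}
We say that $\mu$ \emph{has an $s$-density} if $\mu|_{X\setminus X_s}$ is concentrated on an $s$-negligible set. For $x\in X_s$ put
\[ Z_n(x,t):=\frac{\big(n^{1/s}e_{n,p}(\mu|_{B_t(x)})\big)^{p'}}{\mu(B_t(x))}. \]
The \emph{local coefficients} of $\mu$ are
\[ \lZ(x):=\liminf_{n\to\infty}\liminf_{t\to0}Z_n(x,t),\qquad \uZ(x):=\liminf_{n\to\infty}\limsup_{t\to0}Z_n(x,t) \]
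on $X_s$, and $\lZ=\uZ:=0$ elsewhere.
\end{defin}

Both outer limits are lower limits. Hence $\lZ(x)=\uZ(x)$ as soon as the rescaled $n$-point problem converges for each \emph{fixed} $n$.

\begin{theorem}[Zador's theorem, local form]\label{thm:local}
Suppose $\mu\in\M^p_+(X)$ has an $s$-density, and let $A\subseteq X$ be Borel.
\begin{itemize}
\item[(i)] We have $\lQ_{p,s}(\mu|_A)^{p'}\ge\int_A\lZ\di\mu$.
\item[(ii)] If $\mu$ is $(p,s)$-quantizable, then $\uQ_{p,s}(\mu|_A)^{p'}\le\int_A\uZ\di\mu$.
\item[(iii)] Suppose $\lZ=\uZ=:Z$ holds $\mu$-a.e.\ and $Z\in L^1(\mu)$. Then $Q_{p,s}(\mu)$ exists and equals $(\int Z\di\mu)^{1/p'}$ if and only if $\mu$ is $(p,s)$-quantizable. If this holds and $\int Z\di\mu>0$, the empirical measures of asymptotically optimal quantizers converge weakly to $Z\mu/\int Z\di\mu$.
\end{itemize}
\end{theorem}

\begin{corol}[Spaces with unique tangents]\label{cor:tangent}
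Let $\nu$ be a locally finite, locally doubling measure of full support on $X$. Suppose that for $\nu$-a.e.\ $x$ the spaces $(X,d/t,t^{-s}\nu,x)$ converge as $t\to0$, in the pointed measured Gromov--Hausdorff sense, to a proper space $(Y_x,d_x,\nu_x,o)$ with $\nu_x\ne0$. Put
\[ z(x):=\lQ^{[Y_x]}_{p,s}(\nu_x|_{B_1(o)})^{p'}\big/\,\nu_x(B_1(o)). \]
Let $\mu=\rho\nu+\mu^\bot\in\M^p_+(X)$, where $\mu^\bot\perp\nu$ and $\liminf_{t\to0}t^{-s}\nu(B_t(x))>0$ for $\mu^\bot$-a.e.\ $x$. If $\mu$ is $(p,s)$-quantizable, then
\[ Q_{p,s}(\mu)^{p'}=\int z\,\rho^{\frac s{s+p}}\di\nu. \]
Conversely, if this identity holds with a finite right-hand side, then $\mu$ is $(p,s)$-quantizable.
\end{corol}

This applies to $\mathsf{RCD}$ spaces and to sub-Riemannian manifolds; see Section~\ref{sect:examples}.

\subsubsection{A criterion for $(p,s)$-quantizability}
For $\mu\neq0$ and $r>0$ define
\[ \varrho_r(x):=\inf\{t>0\mid t^p\mu(B_t(x))\ge r^{s+p}\}. \]
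The next theorem requires no density, doubling or growth assumption.

\begin{theorem}[Uniform integrability criterion]\label{thm:crit}
A nonzero measure $\mu\in\M^p_+(X)$ is $(p,s)$-quantizable if and only if
\begin{equation}\label{eq:ui}
\lim_{M\to\infty}\limsup_{r\to0}\int_{\{\varrho_r>Mr\}}\Big(\frac{\varrho_r}r\Big)^p\di\mu=0.
\end{equation}
\end{theorem}

\subsubsection{Rectifiable measures}
Let $V$ be an $m$-dimensional subspace of a normed space $Y$, and let $B_V$ be its closed unit ball. Set
\[ C_p(V;Y):=\omega_m^{-1/p'}\,\lQ^{[Y]}_{p,m}(\cH^m|_{B_V}),\qquad C_p(V):=C_p(V;V),\qquad c_p(V):=C_p(V;\ell^\infty). \]
Thus $C_p(V)$ is the usual Zador constant of $V$, normalized by Hausdorff measure. Lemma~\ref{lem:const} shows that $c_p(V)$ does not depend on the isometric embedding of $V$ into $\ell^\infty$, and that
\begin{equation}\label{eq:univ}
\Big(\frac m{m+p}\Big)^{1/p}\omega_m^{-1/m}\le c_p(V)\le C_p(V;Y)\le C_p(V)\le\Gamma\Big(1+\frac pm\Big)^{1/p}\omega_m^{-1/m}.
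\end{equation}

\begin{theorem}[Zador's theorem, rectifiable measures]\label{thm:rect}
Let $\mu=\rho\cH^m+\mu^\bot\in\M^p_+(X)$ be $m$-rectifiable, with tangent normed spaces $V_x$. For $f\ge0$ write
\[ \F[f]:=\Big(\int f(x)^{p'}\rho(x)^{\frac m{m+p}}\di\cH^m(x)\Big)^{1/p'}. \]
\begin{itemize}
\item[(i)] We have $\lQ_{p,m}(\mu)\ge\F[c_p(V_x)]$. If $\mu$ is $(p,m)$-quantizable, then $\uQ_{p,m}(\mu)\le\F[C_p(V_x)]$.
\item[(ii)] Let $X$ be a separable Banach space with the Radon--Nikodym property, and let $T_x\subseteq X$ be the tangent plane at $x$. Then $\lQ_{p,m}(\mu)\ge\F[C_p(T_x;X)]$. If $\F[1]<\infty$, then
\[ Q_{p,m}(\mu)=\F[C_p(T_x;X)]\quad\Longleftrightarrow\quad\mu\text{ is $(p,m)$-quantizable.} \]
\item[(iii)] If $c_p(V_x)=C_p(V_x)$ a.e., the conclusions of (ii) hold on any Polish space $X$, with $C_p(V_x)$ in place of $C_p(T_x;X)$.
\end{itemize}
\end{theorem}

Part (ii) covers all finite-dimensional normed spaces and all separable reflexive spaces. In a Hilbert space, orthogonal projection gives $C_p(T_x;X)=C_{p,m}$, and we recover \eqref{eq:zador}. Part (iii) applies whenever the balls $B_{V_x}$ tile by translations, in particular for $m=1$.

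Our last result shows that the gap in (i) is real and that both bounds are attained.

\begin{theorem}[Dependence on the ambient space]\label{thm:counter}
Let $p\in[1,\infty)$.
\begin{itemize}
\item[(i)] For every $m\ge3$ there are a normed space $W$ of dimension $m+1$ and a hyperplane $V\subset W$ such that $C_p(V;W)<C_p(V)$.
\item[(ii)] For every $m$-dimensional subspace $V$ of a normed space $Y$, there is a compact set $X$ with $B_V\subseteq X\subset Y$ and $X\setminus B_V$ countable, such that $\mu=\cH^m|_{B_V}$ satisfies
\[ \lQ^{[X]}_{p,m}(\mu)=\omega_m^{1/p'}C_p(V;Y),\qquad \uQ^{[X]}_{p,m}(\mu)=\omega_m^{1/p'}C_p(V). \]
\end{itemize}
Consequently, for every $m\ge3$, some compact metric space carries a $(p,m)$-quantizable $m$-rectifiable measure $\mu\ll\cH^m$ for which $Q_{p,m}(\mu)$ does not exist.
\end{theorem}

For $m=3$, the norm of $V$ can be taken to be $(\|x\|_\infty^2+\delta\|x\|_2^2)^{1/2}$ for any sufficiently small $\delta>0$. Good quantizers for this norm are locally close to cube tilings. A second-order expansion selects tilings in which some Voronoi cells are not centrally symmetric. Such a cell is served more cheaply by a point outside $V$.

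\subsection{Historical notes}
For Zador's theorem \cite{Zad82} with an arbitrary norm on $\R^d$, see \cite[Thm.~6.2]{GL00}. Riemannian manifolds are treated in \cite{Gru04,Iac16,AI24}. Hardin, Saff and Vlasiuk \cite{HSV20} handled compact rectifiable Ahlfors regular subsets of Euclidean space. Covering of rectifiable sets, which corresponds to $p=\infty$ and is not considered here, is studied in \cite{ARVW21}. After \cite{Ayd25}, Di Marco and Iacobelli \cite{DMI26} proved Zador's theorem on Carnot groups under a moment condition, using tilings by exponential cubes. Corollary~\ref{cor:tangent} needs no group structure or tiling. We use instead a covering by balls of widely separated sizes, in the manner of the quasi-tilings of Ornstein and Weiss \cite{OW87}.

Replacing a constraint by a penalty is a standard device in quantization; see for instance \cite{GLL02}. Our penalized problem is the uniform facility location problem, and $\varrho_r$ is a variant of the radius of Mettu and Plaxton \cite{MP03}. B\u{a}doiu, Czumaj, Indyk and Sohler \cite{BCIS05} showed that, on finite spaces, the sum of these radii is comparable to the optimal cost. Lemma~\ref{lem:mp} adapts their observation to measures. Related adaptive partitions are used in \cite{KNZ23} to compute quantization dimensions.

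The three-dimensional tiling in Section~\ref{sect:tilings} is a well-known non-layered cube tiling, whose centers form the A15 structure. For the structure of non-layered tilings see \cite{Lys21}.

\subsection{Organization}
Section~\ref{sect:prel} introduces the penalized error. Section~\ref{sect:local} proves Theorem~\ref{thm:local} and Corollary~\ref{cor:tangent}. Theorems~\ref{thm:crit}, \ref{thm:rect} and \ref{thm:counter} are proved in Sections~\ref{sect:crit}, \ref{sect:rect} and \ref{sect:counter}, respectively.

\section{Preliminary definitions and properties}\label{sect:prel}

We omit the subscripts $p,s$ from quantization coefficients when they are clear. We write $K^t:=\{d(\cdot,K)<t\}$.

\subsection{Additivity and nets}

\begin{recall*}[{\cite[Props.~2.12, 2.14, Thm.~2.15]{Ayd25}}]\
\begin{itemize}
\item[(A1)] $\uQ(\mu_1+\mu_2)^{p'}\le\uQ(\mu_1)^{p'}+\uQ(\mu_2)^{p'}$.
\item[(A2)] $\lQ(\mu)^{p'}\ge\sum_i\lQ(\mu|_{K_i})^{p'}$ for finitely many disjoint compact sets $K_i$.
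\item[(A3)] Let $\mu$ be $(p,s)$-quantizable with $0<\lQ(\mu)<\infty$. Let $(S_k)$ be asymptotically optimal, that is, $\#S_k\le N_k\to\infty$ and $N_k^{1/s}e_p(\mu;S_k)\to\lQ(\mu)$. If $A$ is Borel, $Q(\mu|_A)$ exists and $Q(\mu|_{\partial A})=0$, then $\#(S_k\cap A)/N_k\to Q(\mu|_A)^{p'}/\lQ(\mu)^{p'}$.
\end{itemize}
\end{recall*}

Suppose that for every small $r>0$ there is a set $S$ with $\#S\le\alpha r^{-s}$ and $e_p(\mu;S)^p\le\beta r^p$. Choosing $r=(\alpha/N)^{1/s}$ gives
\begin{equation}\label{eq:scale}
\uQ(\mu)^p\le\alpha^{p/s}\beta.
\end{equation}
Call a compact set $K$ \emph{$s$-bounded}, with constant $M$, if $N(K;t)\le Mt^{-s}$ for all small $t$. By \eqref{eq:scale}, every finite measure $\nu$ on such a set satisfies
\begin{equation}\label{eq:bounded}
\uQ(\nu)\le M^{1/s}\nu(K)^{1/p},
\end{equation}
and is therefore $(p,s)$-quantizable. Finally, a maximal $2t$-separated subset of $K$ shows that
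\begin{equation}\label{eq:pack}
N(K;2t)\inf_{x\in K}\nu(B_t(x))\le\nu(K^t)
\end{equation}
for any measure $\nu$ and any compact $K$.

\subsection{The penalized error}
For $r>0$ define
\[ \Phi_r(\mu):=\inf_{N\ge1}\big(r^sN+r^{-p}e_{N,p}(\mu)^p\big). \]
With $\kappa:=\min_{u>0}(u+u^{-p/s})$, scaling gives
\begin{equation}\label{eq:young}
\inf_{u>0}\big(u+q^pu^{-p/s}\big)=\kappa q^{p'}\qquad(q\ge0).
\end{equation}

\begin{lemma}\label{lem:pen}
We have $\liminf_{r\to0}\Phi_r(\mu)=\kappa\lQ(\mu)^{p'}$ and $\uQ(\mu)^{p'}\le\limsup_{r\to0}\Phi_r(\mu)\le\kappa\uQ(\mu)^{p'}$.
\end{lemma}
\begin{proof}
Write $e_N=e_{N,p}(\mu)$. All the quantities vanish if some $e_N=0$, so assume otherwise. By \eqref{eq:young}, the minimum over $r$ of $r^sN+r^{-p}e_N^p$ is $\kappa(N^{1/s}e_N)^{p'}$. It is attained at $r^{s+p}=pe_N^p/(sN)$, which tends to $0$ as $N\to\infty$. Also, restricting the infimum in $\Phi_r$ to $N\ge N_0$ raises it by at most $r^sN_0$. These facts give the identity.

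The first inequality is \eqref{eq:scale} with any $\alpha=\beta>\limsup\Phi_r(\mu)$. For the second, take $N=\lceil ur^{-s}\rceil$ and apply \eqref{eq:young}.
\end{proof}

The next lemma separates a compact set from its entire complement.

\begin{lemma}[Splitting]\label{lem:split}
If $K$ is $s$-bounded, then
\[ \limsup_{r\to0}\big(\Phi_r(\mu|_K)+\Phi_r(\mu|_{K^c})\big)\le\limsup_{r\to0}\Phi_r(\mu). \]
\end{lemma}
\begin{proof}
Fix $u>\tau>0$, and let $\Sigma$ be a $\tau r$-net of $K$ with $r^s\#\Sigma\le M\tau^{-s}$. Given a finite set $S$, put
\[ S_1:=\Sigma\cup\{a\in S\mid d(a,K)\le\tau r\},\qquad S_2:=\Sigma\cup\{a\in S\mid d(a,K)>\tau r\}. \]
We have $d(\cdot,S_1)\le d(\cdot,S)$ on $K$, and $d(\cdot,S_2)\le(u+\tau)r$ on $K^{ur}$. If $x\notin K^{ur}$ has a nearest point $a\in S$ outside $S_2$, then $d(x,a)\ge(u-\tau)r$ and $d(x,\Sigma)\le d(x,a)+2\tau r$. Hence $d(\cdot,S_2)\le\frac{u+\tau}{u-\tau}d(\cdot,S)$ outside $K^{ur}$. It follows that
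\[ \Phi_r(\mu|_K)+\Phi_r(\mu|_{K^c})\le\Big(\frac{u+\tau}{u-\tau}\Big)^p\Phi_r(\mu)+2M\tau^{-s}+(u+\tau)^p\mu(K^{ur}\setminus K). \]
Let $r\to0$, then $u\to\infty$, then $\tau\to\infty$.
\end{proof}

\section{Local estimates on metric measure spaces}\label{sect:local}

The local coefficients are Borel functions. Indeed, $x\mapsto e_{n,p}(\mu|_{B_t(x)})$ is a countable infimum of lower semicontinuous functions. It is monotone in $t$, so on $X_s$ the limits in $t$ may be taken along the rationals.

Call a compact set $K\subseteq X_s$ \emph{uniform} if $\vartheta$ is continuous on $K$ and the limit defining $\vartheta$ is uniform on $K$. By the theorems of Egorov and Lusin, every Borel subset of $X_s$ contains uniform sets of almost full measure. Uniform sets are $s$-bounded by \eqref{eq:pack}. They also satisfy $\mu(K)\le Ct^sN(K;t)$ for small $t$, so $\mu|_{X_s}$ vanishes on $s$-negligible sets.

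\subsection{Estimates on uniform sets}
If $B$ is a ball with a specified center and radius, $cB$ denotes the concentric ball with $c$ times the radius. In this subsection $o(1)$ refers to $r\to0$, and $C_0:=2\cdot5^s\mu(X)$.

\begin{lemma}[Covering at separated scales]\label{lem:cover}
Let $K$ be uniform and $0<\eta<1/4$. Let $R_1,\dots,R_J$ be bounded functions on $K$ with $\inf R_J>0$ and $\sup R_{j+1}\le\eta\inf R_j$. For every small $r$ there are finitely many balls $B_i$, with centers $x_i\in K$ and radii in $\{rR_1(x_i),\dots,rR_J(x_i)\}$, such that the balls $(1-\eta)B_i$ are disjoint and
\[ \mu\Big(K\setminus\bigcup_iB_i\Big)\le\frac{C_0}J,\qquad\sum_i\mu(B_i)\le(1-\eta)^{-s}\mu(K)+o(1). \]
\end{lemma}
\begin{proof}
We proceed in stages $j=1,\dots,J$. Let $U_j$ be the part of $K$ not covered by the balls chosen before stage $j$. By the $5r$-covering lemma we can choose balls $B=B_{rR_j(x)}(x)$, $x\in U_j$, such that the balls $(1-\eta)B$ are disjoint and the balls $5(1-\eta)B$ cover $U_j$. By uniformity, for small $r$ they are finitely many, and
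\[ \mu(U_{J+1})\le\mu(U_j)\le2\cdot5^s\sum_{\text{stage }j}\mu((1-\eta)B). \]
If $B'$ was chosen at an earlier stage, the center of $B$ lies outside $B'$ and its radius is at most $\eta$ times that of $B'$. So $B$ misses $(1-\eta)B'$. Summing over $j$ gives the first estimate. The second follows from uniformity, since the disjoint balls $(1-\eta)B_i$ lie in $K^{r\sup R_1}$.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
If $K$ is uniform and $\uZ<g$ on $K$ for a constant $g$, then $\uQ(\mu|_K)^{p'}\le g\mu(K)$.
\end{lemma}
\begin{proof}
Fix $\tau>0$, $0<\eta<1/4$ and $J$. For each $x\in K$ there are infinitely many $n$ with $\limsup_{t\to0}Z_n(x,t)<g$. For $j=J,J-1,\dots,1$ in turn, let $n_j(x)$ be the least such $n$ for which
\[ R_j(x):=\Big(\frac{n_j(x)}{g\,\omega_s\vartheta(x)}\Big)^{1/s} \]
is at least $\eta^{-1}\sup R_{j+1}$, with $R_{J+1}:=0$. After each step, discard a set of small measure so that $n_j$ is bounded. We obtain a compact set $K'\subseteq K$ with $\mu(K\setminus K')<\eta$ on which Lemma~\ref{lem:cover} applies. We may also arrange that $Z_{n_j(x)}(x,t)<g$ for all $x\in K'$, all $j$, and all $t$ below a fixed threshold.

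Let $B_i$ be the resulting balls, and let $k_i$ be the integer $n_j(x_i)$ that defines the radius of $B_i$. By uniformity, $k_ir^s=(1+o(1))g\mu(B_i)$. Therefore
\[ e_{k_i,p}(\mu|_{B_i})^p<k_i^{-p/s}\big(g\mu(B_i)\big)^{1+p/s}=(1+o(1))\,r^pg\mu(B_i). \]
Take the union of the corresponding quantizers, and add a $\tau r$-net of $K$ to serve $K\setminus\bigcup B_i$. For small $r$, this set has at most $\alpha r^{-s}$ points and satisfies $e_p(\mu|_K;\cdot)^p\le\alpha r^p$, where
\[ \alpha:=g(1-\eta)^{-s}\mu(K)+\eta+M\tau^{-s}+\tau^p(\eta+C_0/J). \]
By \eqref{eq:scale}, $\uQ(\mu|_K)^{p'}\le\alpha$. Let $J\to\infty$, then $\eta\to0$, then $\tau\to\infty$.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
If $K$ is uniform and $\lZ>g$ on $K$ for a constant $g>0$, then $\lQ(\mu|_K)^{p'}\ge g\mu(K)$.
\end{lemma}
\begin{proof}
By inner approximation we may assume that, for some $n_0$, we have $\liminf_{t\to0}Z_n(x,t)>g$ for all $n\ge n_0$ and $x\in K$. Fix $\tau,\eta,J$ as before, and constants $R_j=\eta^{j-J}R_J$ with $R_J\ge\tau/\eta$. Choose $n_1\ge n_0$ such that $n_1r^s\ge\kappa g\mu(B_{rR_1}(x))$ for $x\in K$ and small $r$. There is a compact set $K'\subseteq K$ with $\mu(K\setminus K')<\eta$ on which $Z_n(x,t)>g$ for all $n_0\le n\le n_1$ and all $t$ below a fixed threshold.

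Apply Lemma~\ref{lem:cover} to $K'$, and put $B_i':=(1-2\eta)B_i$. For small $r$,
\begin{equation}\label{eq:ballbd}
\Phi_r(\mu|_{B_i'})\ge\kappa g\mu(B_i')-n_0r^s.
\end{equation}
Indeed, in the infimum defining $\Phi_r$, the terms with $n_0\le N\le n_1$ are at least $\kappa g\mu(B_i')$ by \eqref{eq:young}. So are those with $N>n_1$, by the choice of $n_1$. Those with $N<n_0$ are at least the term with $N=n_0$ minus $n_0r^s$.

Given a finite set $S$, let $S'$ be its union with a smallest $\tau r$-net of $K$. The sets $S_i:=S'\cap(1-\eta)B_i$ are disjoint. Since $\tau\le\eta R_J$, every point of $K\cap B_i'$ has its nearest points of $S'$ in $S_i$. In particular $S_i\ne\emptyset$, so $d(\cdot,S_i)\le2rR_1$ on $B_i'$. Hence
\[ \sum_i\Phi_r(\mu|_{B_i'})\le\Phi_r(\mu|_K)+M\tau^{-s}+(2R_1)^p\mu(K^{rR_1}\setminus K). \]
The last term is $o(1)$. By disjointness there are at most $C(rR_J)^{-s}$ balls, where $C$ depends only on $K$, $\mu$ and $s$. Summing \eqref{eq:ballbd} and using uniformity gives
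\[ \liminf_{r\to0}\Phi_r(\mu|_K)\ge\kappa g(1-2\eta)^s\big(\mu(K)-\eta-C_0/J\big)-Cn_0R_J^{-s}-M\tau^{-s}. \]
Let $R_J\to\infty$, $J\to\infty$, $\eta\to0$ and $\tau\to\infty$, and apply Lemma~\ref{lem:pen}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

(i) The integral $\int_A\lZ\di\mu$ is the supremum of the finite sums $\sum g_i\mu(K_i)$, where the $K_i\subseteq A$ are disjoint uniform sets and $\lZ>g_i>0$ on $K_i$. Apply Lemma~\ref{lem:lower} and (A2).

(ii) We may assume that $\int_A\uZ\di\mu<\infty$. Fix $\eta>0$. Up to a remainder of arbitrarily small measure, $A$ is the union of a compact set $K_0$ with $N(K_0;t)=o(t^{-s})$ and finitely many uniform sets $K_i\subseteq\{(i-1)\eta\le\uZ<i\eta\}$. We have $\uQ(\mu|_{K_0})=0$ by \eqref{eq:bounded}. The upper coefficient of the remainder is arbitrarily small, by quantizability. Lemma~\ref{lem:upper} and (A1) now give $\uQ(\mu|_A)^{p'}\le\int_A\uZ\di\mu+\eta\mu(A)$.

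(iii) If $\mu$ is quantizable, then $Q(\mu|_A)^{p'}=\int_AZ\di\mu$ for every Borel set $A$. The statement about empirical measures follows from (A3) and the portmanteau theorem.

Conversely, suppose $Q(\mu)^{p'}=\int Z\di\mu<\infty$. If this number is zero, $\mu$ is quantizable by monotonicity. Otherwise fix $\eta>0$ and choose a uniform set $K$ with $\int_{K^c}Z\di\mu<\eta$. By Lemmas~\ref{lem:pen} and \ref{lem:split} and part (i),
\[ \uQ(\mu|_{K^c})^{p'}\le\limsup_{r\to0}\Phi_r(\mu)-\liminf_{r\to0}\Phi_r(\mu|_K)\le\kappa\eta. \]
For any $\nu\le\mu$, (A1) and \eqref{eq:bounded} give $\uQ(\nu)^{p'}\le(M^{1/s}\nu(X)^{1/p})^{p'}+\kappa\eta$. Hence $\mu$ is quantizable.\qed

\subsection{Example settings}\label{sect:examples}

\begin{proof}[Proof of Corollary \ref{cor:tangent}]
The measure $\mu^\bot$ is concentrated on countably many $\nu$-null compact sets, on each of which $\nu(B_t(x))\ge ct^s$ for some $c>0$ and all small $t$. Their union is $s$-negligible by \eqref{eq:pack}.

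Let $x$ be a point at which the blow-up converges. Then $t^{-s}\nu(B_{Rt}(x))\to\nu_x(B_R(o))$ for all but countably many $R$. It follows that $a:=\lim t^{-s}\nu(B_t(x))$ exists in $(0,\infty)$, and that $\nu_x(B_R(o))=aR^s$ for every $R$. In particular the unit sphere is $\nu_x$-null. Realize the convergence in a common metric space. The restrictions of the measures to the unit balls then converge weakly. Quantizers for a unit ball can be taken within distance $2$ of its center, and the spaces converge in the Hausdorff sense on bounded sets. So the $n$th quantization errors of these restrictions converge for each $n$.

By the Lebesgue differentiation theorem, $|\mu-\rho(x)\nu|(B_t(x))=o(t^s)$ for $\nu$-a.e.\ $x$. Hence $\rho\nu$-a.e.\ $x$ lies in $X_s$ and satisfies
\[ \lim_{t\to0}Z_n(x,t)=\rho(x)^{-\frac p{s+p}}\big(n^{1/s}e^{[Y_x]}_{n,p}(\nu_x|_{B_1(o)})\big)^{p'}\big/a . \]
Thus $\mu$ has an $s$-density, with $\lZ=\uZ=z\rho^{-p/(s+p)}$ at $\rho\nu$-a.e.\ point and $\lZ=\uZ=0$ at $\mu^\bot$-a.e.\ point. Apply Theorem~\ref{thm:local}.
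\end{proof}

\begin{example}[$\mathsf{RCD}$ spaces]
Let $(X,d,\nu)$ be an $\mathsf{RCD}(K,N)$ space with $N<\infty$, full support, and essential dimension $s\ge1$. At $\nu$-a.e.\ point the tangent is $\R^s$, and the density $\theta(x)=\lim\nu(B_t(x))/(\omega_st^s)$ exists in $(0,\infty)$ \cite{MN19,AHT18,BS20}. So every $(p,s)$-quantizable measure $\mu=\rho\nu$ satisfies
\[ Q_{p,s}(\mu)=C_{p,s}\Big(\int\rho^{\frac s{s+p}}\theta^{-\frac p{s+p}}\di\nu\Big)^{1/p'}. \]
In the noncollapsed case $\nu=\cH^N$, we have $s=N$, and the Bishop--Gromov inequality makes the lower density positive everywhere. Arbitrary singular parts are then allowed.
\end{example}

\begin{example}[Sub-Riemannian manifolds]
Let $X$ be a complete equiregular sub-Riemannian manifold of Hausdorff dimension $s$, and let $\nu$ be a smooth positive measure. In privileged coordinates at any point, the rescaled distances converge locally uniformly to the distance of the tangent Carnot group \cite{Bel96}, and the rescaled measures converge to a Haar measure. Hence Corollary~\ref{cor:tangent} applies to every $\mu\in\M^p_+(X)$. It also applies to a Carnot group with any homogeneous distance, where $z$ is constant. Combined with the Pierce-type bound of \cite{DMI26}, which implies quantizability, this recovers the formula proved there.
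\end{example}

\section{A criterion for $(p,s)$-quantizability}\label{sect:crit}

The function $\varrho_r$ is $1$-Lipschitz and satisfies $\varrho_r^p\ge r^{s+p}/\mu(X)$. Put $I_r(\mu):=\int(\varrho_r/r)^p\di\mu$, which is finite.

\begin{lemma}\label{lem:mp}
There is a set $S$ with $r^s\#S\le2^pI_r(\mu)$ and $d(\cdot,S)\le4\varrho_r$ on $X$. Moreover, $I_r(\mu)\le3\cdot2^{p-1}\Phi_r(\mu)$.
\end{lemma}
\begin{proof}
Write $\varrho=\varrho_r$ and $\lambda=r^{s+p}$. The sets $U_j:=\{2^j\le\varrho<2^{j+1}\}$ are empty for sufficiently negative $j$. For increasing $j$, choose a maximal set $S_j\subseteq U_j$ whose points have distance greater than $2^{j+2}$ from each other and from all earlier points. Then $S:=\bigcup S_j$ satisfies $d(\cdot,S)\le4\varrho$.

The closed balls $\overline B_a:=\{d(\cdot,a)\le\varrho(a)\}$, $a\in S$, are disjoint and satisfy $\varrho(a)^p\mu(\overline B_a)\ge\lambda$. If $a\in S_j$, then $\overline B_a$ misses $U_i$ for $i<j$; otherwise some earlier point would lie within $2^{j+1}+2^{i+2}\le2^{j+2}$ of $a$. So $\varrho\ge\varrho(a)/2$ on $\overline B_a$. Summing over $a$ gives $\lambda\#S\le2^p\int\varrho^p\di\mu$.

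For the last claim, take a Voronoi partition of any finite set. Let $A$ be a cell with center $a$ and $\mu(A)>0$. Put $e:=\int_Ad(\cdot,a)^p\di\mu$ and $t^p:=2(\lambda+e)/\mu(A)$. Markov's inequality gives $\mu(B_t(a))\ge\mu(A)/2$, so $\varrho(a)\le t$. Thus $\varrho\le t+d(\cdot,a)$ and
\[ \int_A\varrho^p\di\mu\le2^{p-1}\big(t^p\mu(A)+e\big)\le3\cdot2^{p-1}(\lambda+e). \]
Sum over the cells and divide by $r^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Suppose \eqref{eq:ui} holds, and let $\delta(M)$ denote the upper limit appearing there. Then $I_r(\mu)\le\alpha$ for some $\alpha$ and all small $r$. Using the sets of Lemma~\ref{lem:mp} in \eqref{eq:scale}, we find that every $\nu\le\mu$ satisfies
\[ \uQ(\nu)^p\le(2^p\alpha)^{p/s}\,4^p\big(M^p\nu(X)+\delta(M)\big). \]
Hence $\mu$ is quantizable.

Conversely, let $\mu$ be quantizable. Applying the definition to $\mu/k$ shows that $\uQ(\mu)<\infty$. So $I_r(\mu)\le\alpha$ for small $r$, by Lemmas~\ref{lem:pen} and \ref{lem:mp}. If \eqref{eq:ui} fails, there are $c>0$ and $r_k\to0$ such that $I_{r_k}(\mu)\le\alpha$ and the sets $A_k:=\{\varrho_{r_k}>2^kr_k\}$ satisfy $\int_{A_k}(\varrho_{r_k}/r_k)^p\di\mu\ge c$. Since $\mu(A_k)\le\alpha2^{-kp}$, the measures $\nu_l:=\mu|_{\bigcup_{k\ge l}A_k}$ have mass tending to $0$. Decreasing the measure increases $\varrho_r$, so $I_{r_k}(\nu_l)\ge c$ for all $k\ge l$. The same two lemmas give $3\cdot2^{p-1}\kappa\,\uQ(\nu_l)^{p'}\ge c$ for every $l$, a contradiction.
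\end{proof}

\section{Zador's theorem for rectifiable measures}\label{sect:rect}

\begin{recall*}[Metric differentials, \cite{Kir94}]
Let $K\subset\R^m$ be compact and $F\colon K\to X$ Lipschitz. For a.e.\ $u\in K$ there is a seminorm $\|\cdot\|_u$ such that
\[ d(F(v),F(w))=\|v-w\|_u+o(|v-u|+|w-u|)\qquad(v,w\in K). \]
The area formula holds with Jacobian $JF(u)=\omega_m/\cL^m(\{\|\cdot\|_u\le1\})$, and $\cH^m(B_V)=\omega_m$ in every $m$-dimensional normed space $V$. Up to an $\cH^m$-null set, $F(K)$ is a countable union of bi-Lipschitz images of compact sets. On such an image, the tangent space at $x=F(u)$ is $V_x=(\R^m,\|\cdot\|_u)$; it is a.e.\ well defined up to isometry.
\end{recall*}

We also use the hyperconvexity of $\ell^\infty$ \cite{AP56}. If $\emptyset\ne A\subseteq\ell^\infty$ and $g\colon A\to[0,\infty)$, then
\begin{equation}\label{eq:hyper}
g(v)+g(w)\ge\|v-w\|\ \ \forall v,w\in A\quad\Longrightarrow\quad\exists\,a\in\ell^\infty\colon\ \|a-v\|\le g(v)\ \ \forall v\in A.
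\end{equation}
One takes $a_j=\inf_{v\in A}(v_j+g(v))$.

\begin{lemma}\label{lem:const}
The constant $c_p(V)$ is well defined, and \eqref{eq:univ} holds. If translates of $B_V$ tile $V$, then $c_p(V)=C_p(V)$.
\end{lemma}
\begin{proof}
Fix a copy of $V$ in $\ell^\infty$. By \eqref{eq:hyper} with $g(v)=\|y-v\|_Y$, each $y\in Y$ can be replaced by a point of $\ell^\infty$ that is no farther from any point of $V$. So $C_p(V;\ell^\infty)\le C_p(V;Y)$ for every $Y$, which also gives independence of the embedding. Clearly $C_p(V;Y)\le C_p(V)$.

The set $\{v\in V\mid\|y-v\|<t\}$ has diameter at most $2t$. By the Brunn--Minkowski inequality, its $\cH^m$-measure is at most $\omega_mt^m$. Hence
\[ e^{[Y]}_{N,p}(\cH^m|_{B_V})^p\ge\omega_m\int_0^{N^{-1/m}}pt^{p-1}(1-Nt^m)\di t=\frac{m\,\omega_m}{m+p}N^{-p/m}, \]
which is the first inequality in \eqref{eq:univ}. If $B_V$ tiles, the centers of rescaled tilings attain this bound asymptotically within $V$.

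Finally, let $S$ consist of $N$ independent uniform points of $B_V$, as in \cite[Sect.~9]{GL00}. For $v$ in the interior of $B_V$, the ball $B_t(v)$ has probability $t^m$ for small $t$, and at least $(t/2)^m$ for $t\le2$. By dominated convergence, $N^{p/m}\,\mathbb E\,d(v,S)^p$ converges boundedly to $\int_0^\infty pt^{p-1}e^{-t^m}\di t=\Gamma(1+p/m)$. Integrating over $v$ gives the last inequality.
\end{proof}

\begin{lemma}[Singular part]\label{lem:sing}
A finite $m$-rectifiable measure $\mu\perp\cH^m$ is concentrated on an $m$-negligible set.
\end{lemma}
\begin{proof}
Lipschitz maps into $X$ extend to the closures of their domains. By countable decomposition and inner regularity, we may therefore assume that $\mu$ is concentrated on $F(K)$, where $K\subset\R^m$ is compact, $F$ is Lipschitz and $\cH^m(F(K))=0$. By the area formula, $\|\cdot\|_u$ is degenerate for a.e.\ $u\in K$. Selecting lexicographically least preimages gives a measure $\nu=f\cL^m+\nu^\bot$ on $K$ with $F_\#\nu=\mu$.

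We claim that $t^{-m}\mu(B_t(F(u)))\to\infty$ for $\nu$-a.e.\ $u$. For $\nu^\bot$-a.e.\ $u$ we have $t^{-m}\nu(B_t(u))\to\infty$, and the claim follows because $F$ is Lipschitz. Next let $u$ be a Lebesgue point of $f$ at which $f(u)>0$ and $\|\cdot\|_u$ is degenerate. For every $R$,
\[ \liminf_{t\to0}t^{-m}\mu(B_t(F(u)))\ge f(u)\,\cL^m(\{v\mid\|v\|_u<1,\ |v|<R\}), \]
and the right-hand side is unbounded in $R$. This proves the claim. By Egorov's theorem, $\mu$ is concentrated on countably many compact sets on which the divergence is uniform. Now apply \eqref{eq:pack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
By Lemma~\ref{lem:sing} and Theorem~\ref{thm:local}, it suffices to compute the density and estimate the local coefficients at $\rho\cH^m$-a.e.\ point of a bi-Lipschitz image $F(K)$.

We have $\rho\cH^m|_{F(K)}=F_\#(f\cL^m)$, where $f=(\rho\circ F)JF$ on $K$ and $f=0$ elsewhere. The rest of $\mu$ vanishes on a Borel subset of $F(K)$ of full $\cH^m$-measure. It therefore gives mass $o(t^m)$ to $B_t(x)$ for $\cH^m$-a.e.\ $x\in F(K)$ \cite[2.10.19]{Fed69}. Fix such a point $x=F(u)$, where $u$ is a Lebesgue point of $f$ with $f(u)>0$ and a point of metric differentiability.

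Put $V=V_x$, $K_t:=B_V\cap t^{-1}(K-u)$ and $F_t(v):=F(u+tv)$. As $t\to0$, the sets $K_t$ converge to $B_V$ in measure and in Hausdorff distance, and
\begin{equation}\label{eq:dist}
\delta_t:=\sup_{v,w\in K_t}\big|t^{-1}d(F_t(v),F_t(w))-\|v-w\|_V\big|\to0.
\end{equation}
Since $F$ is bi-Lipschitz, the sets $F_t^{-1}(B_t(x))$ are uniformly bounded, and so they also converge to $B_V$ in measure. Thus
\[ \big\|t^{-m}\mu|_{B_t(x)}-\rho(x)(F_t)_\#(\cH^m|_{K_t})\big\|_{TV}\to0, \]
where the Hausdorff measure on $K_t$ is that of $V$. In particular $\vartheta(x)=\rho(x)$, so $\mu$ has an $m$-density. Quantizers for either measure can be taken in $B_{3t}(x)$. Hence we may use the second measure to compute the limit points of
\[ E_n(t):=\rho(x)^{-1}t^{-m-p}e_{n,p}(\mu|_{B_t(x)})^p. \]

Any $n$ points of $V$ are limits of points of $t^{-1}(K-u)$, because $u$ is a density point of $K$. Mapping the latter by $F_t$ gives $\limsup E_n(t)\le e^{[V]}_{n,p}(\cH^m|_{B_V})^p$. In the other direction, embed $V$ in $\ell^\infty$. For any $a\in X$, \eqref{eq:dist} allows us to apply \eqref{eq:hyper} to $g(v)=t^{-1}d(a,F_t(v))+\delta_t$ on $K_t$. This gives $\liminf E_n(t)\ge e^{[\ell^\infty]}_{n,p}(\cH^m|_{B_V})^p$. Consequently
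\[ c_p(V_x)^{p'}\rho(x)^{-\frac p{m+p}}\le\lZ(x)\le\uZ(x)\le C_p(V_x)^{p'}\rho(x)^{-\frac p{m+p}}. \]
Together with \eqref{eq:univ}, this proves (i) and (iii).

In the setting of (ii), $F$ extends to a Lipschitz map $\R^m\to X$, which is differentiable a.e.\ \cite{BL00}. So we may assume that $t^{-1}(F_t-x)\to DF(u)$ uniformly on $B_V$, where $DF(u)$ is an isometry of $V$ onto $T_x:=DF(u)(\R^m)$. Translating and dilating $X$, we obtain $E_n(t)\to e^{[X]}_{n,p}(\cH^m|_{B_{T_x}})^p$. Hence $\lZ(x)=\uZ(x)=C_p(T_x;X)^{p'}\rho(x)^{-p/(m+p)}$, which proves (ii).
\end{proof}

\section{Dependence on the ambient space}\label{sect:counter}

\subsection{The spaces $V$ and $W$}
Let $m\ge3$ and $P:=[-1,1]^m$. Put $J_i:=\{1,2,3\}\setminus\{i\}$ for $i\le3$, and $J_i:=\{1\}$ for $i\ge4$. For small $\veps>0$, let $V$ be $\R^m$ with the norm
\[ \|x\|:=\max_iq_i(x),\qquad q_i(x)^2:=x_i^2+2\veps\sum_{j\in J_i}\Big(x_j^2-\frac{x_i^2}3\Big). \]
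Each $q_i^2$ is a nonnegative quadratic form, and $\|x\|=(1+O(\veps))\|x\|_\infty$. We write $B=B_V$.

Let $\mathcal U$ be the set of the four open quadrants of $(-1,1)^2$, with coordinates $(y_2,y_3)$. Fix a continuous function $\varphi$ with compact support in their union, such that
\begin{equation}\label{eq:phi}
\begin{gathered}
\int_U\varphi=0\quad\text{for each }U\in\mathcal U,\\
\text{the eight numbers }\int_Uy_j\,\varphi\quad(U\in\mathcal U,\ j=2,3)\text{ are linearly independent over }\mathbb Q.
\end{gathered}
\end{equation}
A linear combination of first derivatives of bump functions will do. Let $\chi\colon\R\to[-1,1]$ be odd and continuous, equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,\infty)$. On the dual unit ball $B^*$ define the odd continuous function
\[ k(\xi):=\chi(\xi_1)\,\varphi\Big(\theta\frac{\xi_2}{\xi_1},\theta\frac{\xi_3}{\xi_1}\Big),\qquad\theta:=\frac{1-4\veps/3}{2\veps}. \]
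Let $W$ be $\R^m\times\R$ with
\[ \|(x,t)\|:=\max_{\xi\in B^*}\big(\xi\cdot x+t\,k(\xi)\big). \]
This is a norm because $k$ is odd and not linear, and it restricts to the norm of $V$ on $\{t=0\}$. Where $\|\cdot\|$ is differentiable, the maximizer at $t=0$ is unique. Hence, for a.e.\ $x$,
\begin{equation}\label{eq:danskin}
\frac{\partial}{\partial t}\Big|_{t=0}\|(x,t)\|=\psi(x):=k(\nabla\|x\|).
\end{equation}
The function $\psi$ is odd, homogeneous of degree $0$, and bounded independently of $\veps$. Let $y$ be a fixed point in the relative interior of a facet of $P$. Differentiating $q_i$ shows that, for all sufficiently small $\veps$,
\begin{equation}\label{eq:psi}
\psi(y)=\varphi(y_2,y_3)\ \text{ if }y_1=1,\qquad\psi(y)=0\ \text{ if }|y_1|<1.
\end{equation}

\subsection{Periodic quantizers and their first variation}
A set $S\subset\R^m$ is \emph{periodic} if it is a nonempty finite union of cosets of $L\Z^m$ for some $L>0$. For a periodic function $f$ on $S$, write $\av f:=L^{-m}\sum_{a\in S/L\Z^m}f(a)$.

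Assign each point of $\R^m$ to its lexicographically least nearest point in $S$, and let $a+A_a$ be the cell of $a$. Then $\av{|A_a|}=1$, where $|A|$ is Lebesgue measure. Each $A_a$ is bounded and star-shaped about $0$. Indeed, moving straight towards $a$ decreases the distance to $a$ at least as fast as the distance to any other point.

With $\lambda:=\int_B(1-\|x\|^p)\di x$, define
\[ D(a):=\lambda+\int_{A_a}(\|x\|^p-1)\di x=\int_{A_a\triangle B}\big|\|x\|^p-1\big|\di x,\qquad G(a):=\int_{A_a}\|x\|^{p-1}\psi(x)\di x. \]
For every $\delta>0$ there is a constant $C_\delta$, independent of small $\veps$, such that
\begin{equation}\label{eq:symdiff}
|A_a\triangle B|\le\delta+C_\delta D(a).
\end{equation}
Note also that $\lambda\av1\le1+\av D$.

\begin{lemma}\label{lem:var}
Suppose $C_p(V;W)=C_p(V)$. For every $\delta>0$ there is a periodic set for which $\av D$ is within $\delta$ of its infimum over periodic sets, and $\av{|G|\mathbf 1_{\{A_a\subseteq2B\}}}\le\delta$.
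\end{lemma}
\begin{proof}
For $Y\in\{V,W\}$ put
\[ \Lambda(Y):=\lim_{L\to\infty}L^{-m}\inf_{S\subset Y}\Big(\lambda\#S+\int_{[0,L]^m}d(x,S)^p\di x\Big)=\lambda\lim_{r\to0}\Phi_r^{[Y]}\big(\lambda^{-1}\cL^m|_{[0,1]^m}\big). \]
By Theorem~\ref{thm:rect}(ii) and Lemma~\ref{lem:pen}, the limit exists and equals $C_p(V;Y)^{p'}$ times a factor independent of $Y$. So $\Lambda(W)=\Lambda(V)$. The cost per unit volume of a periodic set is $1+\av D$. Restricting periodic sets to large cubes, and periodizing finite sets, shows that $\Lambda(V)=1+\inf\av D$.

By \eqref{eq:danskin} and dominated convergence,
\[ \zeta(t):=\sum_\pm\int_{2B}\Big|\frac{\|(x,\pm t)\|^p-\|x\|^p}t\mp p\|x\|^{p-1}\psi(x)\Big|\di x\longrightarrow0\qquad(t\downarrow0). \]
Given a periodic set, replace each point $a$ satisfying $A_a\subseteq2B$ by whichever of $(a,\pm t)\in W$ serves its cell better. This yields
\[ \Lambda(W)\le1+\av D-pt\,\av{|G|\mathbf 1_{\{A_a\subseteq2B\}}}+t\zeta(t)\av1. \]
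Since $\av1$ is bounded along minimizing sequences, the lemma follows by first choosing $t$ small and then choosing a set sufficiently close to optimal.
\end{proof}

\subsection{An extremal problem for cube tilings}\label{sect:tilings}
A \emph{tiling} is a set $T\subset\R^m$ such that the cubes $a+P$, $a\in T$, cover $\R^m$ and have disjoint interiors. Two points of $T$ are \emph{$i$-neighbors} if their cubes meet in an $(m-1)$-dimensional box normal to $e_i$.

Fix $a\in T$ and let $\sigma$ be surface measure on $\partial P$. After translation by $-a$, these \emph{contact boxes} partition $\partial P$ up to a null set. For $y$ in the relative interior of one of them, let $a+b^a(y)$ be the corresponding neighbor, and let $J(y):=J_i$, where $|y_i|=1$. With $b=b^a(y)$, put
\[ g_a(y):=\sum_{j\in J(y)}\Big[\Big(y_j-\frac{b_j}2\Big)^2+\frac{b_j^2}4-\frac13\Big],\qquad E(a):=\min_\gamma\int_{\partial P}(\gamma+g_a)^2\di\sigma, \]
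where $\gamma$ ranges over the functions that are constant on each contact box.

On a contact box, $y_j-b_j/2$ ranges over a centered interval of length $\ell=2-|b_j|$. Its square has mean $\ell^2/12$ and variance $\ell^4/180$. Therefore
\begin{equation}\label{eq:E}
E(a)=\frac1{180}\int_{\partial P}\sum_{j\in J(y)}\big(2-|b^a_j(y)|\big)^4\di\sigma(y).
\end{equation}
If $b_j\in\{0,\pm1\}$ for all $j\in J(y)$, then $g_a$ has mean zero on the box. Put
\[ E_*:=\frac{2^{m-2}}{180}\big(3\cdot68+4(m-3)\big),\qquad P_1:=P\cap\{y_1=1\}. \]

An \emph{$(i,j)$-section} is the tiling by squares that $T$ induces on a plane parallel to $e_i$ and $e_j$. We consider only planes contained in none of the countably many hyperplanes spanned by facets of the cubes. An \emph{$i$-side} of a square is a side normal to $e_i$. A side is either \emph{whole}, meaning shared with a single square, or cut into two pieces. It is \emph{bisected} if the pieces are equal.

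\begin{lemma}\label{lem:tiling}
We have $E(a)\ge E_*$. Equality holds if and only if the square of $a$ has the following properties in every section meeting $a+P$.
\begin{itemize}
\item[(a)] In an $(i,j)$-section with $i,j\le3$, two opposite sides are whole and the other two are bisected.
\item[(b)] In a $(1,i)$-section with $i\ge4$, the $i$-sides are bisected and the $1$-sides are whole.
\end{itemize}
There is a periodic tiling $T_*$ in which $\int g_a^2\di\sigma=E_*$ for every $a$.
\end{lemma}
\begin{proof}
Evaluate \eqref{eq:E} section by section. If $j\in J_i$, a whole $i$-side in an $(i,j)$-section contributes $2^5=32$ to the integral. A cut one contributes $\ell^5+(2-\ell)^5\ge2$, with equality only if it is bisected. Two adjacent sides cannot both be cut, since the squares protruding past their common corner would overlap. So some pair of opposite sides is whole. Thus a section as in (a) contributes at least $68$, and a section as in (b) at least $4$, with the stated cases of equality. Integrate over the remaining $m-2$ coordinates. The sections of $a+P$ and its neighbors are locally constant in these coordinates, so equality for almost every section means equality for every section.

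For $m=3$, let $T_3$ be the union of the cosets of $4\Z^3$ through
\[ (0,0,0),\quad(2,2,2),\quad(\pm1,0,2),\quad(2,\pm1,0),\quad(0,2,\pm1). \]
It arises from $2\Z^3$ by sliding three disjoint families of columns, so it is a tiling. Modulo $4\Z^2$, its $(1,2)$-sections have centers $(0,0),(0,2),(2,\pm1)$ for $|x_3|<1$, and $(2,2),(0,2),(\pm1,0)$ for $1<x_3<3$. Both satisfy (a). The other sections do too, since $T_3$ is invariant under cyclic permutation of the coordinates. In general take
\[ T_*:=\big\{\big(a+(n_4+\dots+n_m)e_1,\,2n_4,\dots,2n_m\big)\ \big|\ a\in T_3,\ n_i\in\Z\big\}. \]
It satisfies (a) and (b). It lies in $\Z^m$, so $g_a$ has mean zero on every contact box.
\end{proof}

\begin{lemma}[Minimizers are not symmetric]\label{lem:asym}
There is no tiling in which every $a$ satisfies both $E(a)=E_*$ and $b^a(-y)=-b^a(y)$ for a.e.\ $y\in P_1$.
\end{lemma}
\begin{proof}
Suppose there is one. By (b), $1$-neighbors have the same coordinates $x_4,\dots,x_m$. Fixing generic values of these coordinates, we obtain a tiling of $\R^3$ that satisfies (a), and in which the $1$-neighbors of each point are symmetric about that point. By (a), $i$-neighbors differ by $0$ or $\pm1$ in the other two coordinates.

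A $(1,2)$-section slightly above $a$ meets every $1$-neighbor $b$ with $b_3-a_3\in\{0,1\}$. By (a), $|b_2-a_2|$ is the same for all of them. By symmetry it is the same for all $1$-neighbors of $a$; call it $\alpha(a)\in\{0,1\}$. Define $\beta(a):=|b_3-a_3|$ in the same way. Again by (a),
\[ |c_1-a_1|=1-\alpha(a)\ \text{ for $2$-neighbors }c,\qquad|c_1-a_1|=1-\beta(a)\ \text{ for $3$-neighbors }c. \]
In particular, $\beta$ agrees on $1$-neighbors and on $3$-neighbors. We claim that
\begin{equation}\label{eq:claim}
\text{if the $2$-sides of $a$ are whole in some $(2,3)$-section, then }\alpha(a)=1.
\end{equation}
Indeed, that section contains a $2$-neighbor $b$ of $a$ and a common $3$-neighbor $c$ of $a$ and $b$. Then $\beta(a)=\beta(c)=\beta(b)$, so $|c_1-a_1|=|c_1-b_1|$. Hence $b_1-a_1$ is even, which forces $\alpha(a)=1$. In the same way, whole $3$-sides in some $(2,3)$-section force $\beta(a)=1$.

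We may assume that $0$ belongs to the tiling. By (a) and \eqref{eq:claim}, $\alpha(0)$ and $\beta(0)$ are not both $0$. They are not both $1$ either, since the four cubes centered at $(2,\pm1,\pm1)$ would violate (a). Exchanging $x_2$ and $x_3$ if necessary, we have $\alpha(0)=1$ and $\beta(0)=0$.

Then $b=(2,1,0)$ belongs to the tiling, and $\beta(b)=0$. So the $3$-sides of both $0$ and $b$ are bisected in every $(2,3)$-section. It follows that the $3$-neighbor of $0$ whose cube contains $(\frac12,\frac12,1)$ is $c=(1,1,2)$. But $c$ is also a $3$-neighbor of $b$, and $c_2=b_2$. This gives a whole $3$-side of $b$ in a $(2,3)$-section, a contradiction.
\end{proof}

\subsection{Second-order expansion}
We now let $\veps$ vary. Quantities attached to $S_n$ are computed with $\veps=\veps_n$.

\begin{lemma}\label{lem:expand}
Let $\veps_n\to0$, and let $S_n\ni0$ be periodic sets such that $D\to0$ uniformly on the points of $S_n$ in each bounded region. Along a subsequence, the sets $S_n$ are locally uniformly separated and converge locally to a tiling $T$. If $S_n\ni a_n\to a\in T$, then $A_{a_n}\subseteq2B$ for large $n$. If also $D(a_n)=O(\veps_n^2)$, then along a further subsequence
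\begin{equation}\label{eq:limits}
\liminf\frac{D(a_n)}{\veps_n^2}\ge\frac p2E(a),\qquad\lim\frac{G(a_n)}{\veps_n}=\int_{P_1}\varphi(y_2,y_3)\big(w(y)-w(-y)\big)\di\sigma(y),
\end{equation}
where $w=\gamma+g_a$ and $\gamma$ is constant on each contact box. For the fixed set $T_*$, we have $D(a)/\veps^2\to\frac p2E_*$ at every point.
\end{lemma}
\begin{proof}
By \eqref{eq:symdiff}, $|A_a\triangle P|\to0$ locally uniformly. The cells are disjoint, so distinct points of $S_n$ in a bounded region have $\ell^\infty$-distance at least $2-o(1)$. A subsequence therefore converges locally to the centers $T$ of a packing by cubes. Since $0\in S_n$, each bounded region is covered by cells with bounded centers. So $T$ is a tiling. In particular $d(\cdot,S_n)\le1+o(1)$ locally uniformly. Hence $A_{a_n}$ eventually has no point of norm $2$; being star-shaped, it lies in $2B$.

Translate so that $a_n=a=0$. For $y\in\partial P$, let $R_n(y)$ be the supremum of $\|x\|$ over the part of $A_0$ on the ray through $y$. Polar coordinates and the oddness of $\psi$ give
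\begin{equation}\label{eq:polar}
D(0)=\int_{\partial P}\frac{\Psi(R_n(y))}{\|y\|^m}\di\sigma(y),\qquad G(0)=\int_{\partial P}\frac{\psi(y)}{\|y\|^m}\,\frac{R_n(y)^{m+p-1}-1}{m+p-1}\di\sigma(y),
\end{equation}
where $\Psi(R):=\int_1^R(t^p-1)t^{m-1}\di t$. We have $\Psi(R)\sim\frac p2(R-1)^2$ as $R\to1$, and $\Psi(R)\ge c(R-1)^2$ on $[0,2]$. So if $D(0)=O(\veps_n^2)$, the functions $w_n:=(R_n-1)/\veps_n$ are bounded in $L^2(\sigma)$.

Let $y$ lie in the relative interior of the contact box of an $i$-neighbor $b=\lim b_n$, where $b_n\in S_n$. No cube of $T$ other than $P$ and $b+P$ contains $y$. So the endpoint $x_n$ of the cell on the ray through $y$ tends to $y$, and for large $n$,
\[ R_n(y)=q_i(x_n)=q_i(x_n-b_n). \]
Near the facets normal to $e_i$ we have $q_i(x)=|x_i|+\veps|x_i|^{-1}\sum_{j\in J_i}(x_j^2-x_i^2/3)+O(\veps^2)$. Averaging the two expressions for $R_n(y)$ yields
\begin{equation}\label{eq:w}
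w_n(y)=\frac{|b_{n,i}|/2-1}{\veps_n}+g_0(y)+o(1).
\end{equation}
The first term is constant on the box, and it is bounded in $n$ by Fatou's lemma. Along a subsequence, $w_n$ thus converges a.e.\ to some $w=\gamma+g_0$. It also converges in $L^1$, by the $L^2$ bound. Now \eqref{eq:limits} follows from \eqref{eq:polar}, using Fatou's lemma for $D$ and \eqref{eq:psi} for $G$.

For $T_*$, the first term in \eqref{eq:w} vanishes. Moreover $R_n=1+O(\veps_n)$ uniformly, because $\|x\|=(1+O(\veps_n))\|x\|_\infty$. Dominated convergence and Lemma~\ref{lem:tiling} give the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

\begin{proof}[Proof of (i)]
We show that $C_p(V;W)<C_p(V)$ for all sufficiently small $\veps$. Suppose instead that equality holds along a sequence $\veps_n\to0$. Apply Lemma~\ref{lem:var} with $\delta=\veps_n^3$ and compare with $T_*$. We obtain periodic sets $S_n$ with
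\begin{equation}\label{eq:avg}
\av D\le\veps_n^2\Big(2^{-m}\frac p2E_*+o(1)\Big),\qquad\av{|G|\mathbf 1_{\{A_a\subseteq2B\}}}\le\veps_n^3.
\end{equation}
Since $\av{|A_a|}=1$ and $\av1$ is bounded, \eqref{eq:symdiff} gives $\av1\to2^{-m}$.

Say that a periodic property holds at \emph{most} points if the proportion of exceptions in $S_n$ tends to $0$. Most points satisfy $D\le\veps_n$. By \eqref{eq:symdiff}, the points with this property are $1$-separated for large $n$, so boundedly many of them lie within a fixed distance of any given point. This has the following consequence.
\begin{itemize}
\item[$(*)$] If a property holds at most points, then there are $H_n\to\infty$ such that, for most $a$, it holds at every point of $S_n$ within distance $H_n$ of $a$.
\end{itemize}
Indeed, for a fixed distance this follows by counting, and a diagonal argument lets the distance grow slowly.

Apply $(*)$ to the property $D\le\veps_n$, and let $S_n'$ be the resulting set of points $a$. Lemma~\ref{lem:expand} applies to $S_n-a_n$ for every choice of $a_n\in S_n'$, and along every subsequence. With Lemma~\ref{lem:tiling}, it shows that for large $n$, uniformly in $a\in S_n'$,
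\[ A_a\subseteq2B,\qquad D(a)\ge\veps_n^2\Big(\frac p2E_*-o(1)\Big). \]
Since $D\ge0$ everywhere, comparison with \eqref{eq:avg} gives a sequence $\delta_n\to0$ such that most points satisfy
\[ D(a)\le\veps_n^2\Big(\frac p2E_*+\delta_n\Big),\qquad|G(a)|\le\delta_n\veps_n. \]
By $(*)$ and a translation, we may assume that $0\in S_n$ and that these two bounds hold on balls about $0$ with radii tending to infinity. Lemma~\ref{lem:expand} then gives a tiling $T$ in which every $a$ satisfies $E(a)=E_*$ and
\begin{equation}\label{eq:zero}
\int_{P_1}\varphi(y_2,y_3)\big(w(y)-w(-y)\big)\di\sigma(y)=0
\end{equation}
for some $w=\gamma+g_a$.

Fix $a\in T$. By (a) and (b) of Lemma~\ref{lem:tiling}, the vectors $b^a(y)$ and $b^a(-y)$ are constant on the part of $P_1$ lying over a quadrant $U\in\mathcal U$. Their sum $z^U$ is an integer vector, and only its coordinates $2$ and $3$ can be nonzero. On this part of $P_1$,
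\[ w(y)-w(-y)=\text{const}-z_2^Uy_2-z_3^Uy_3. \]
By \eqref{eq:phi} and \eqref{eq:zero}, every $z^U$ vanishes. So $b^a(-y)=-b^a(y)$ a.e.\ on $P_1$, for every $a\in T$. This contradicts Lemma~\ref{lem:asym}.
\end{proof}

\begin{proof}[Proof of (ii)]
Now let $V\subseteq Y$ be arbitrary and $\mu=\cH^m|_{B_V}$. Put $q_Y:=\lQ^{[Y]}(\mu)$ and $q_V:=\lQ^{[V]}(\mu)$. For fixed $\delta>0$, all points of a quantizer at distance at least $\delta$ from $B_V$ can be replaced by one fixed $\delta$-net of $B_V$. This does not increase the error, and it adds a bounded number of points.

Start with $X_0:=B_V$ and $\delta_0:=1$. At step $k\ge1$, the observation above provides $N_k\ge k$ and a set $S_k\subset Y$ within distance $\delta_{k-1}$ of $B_V$, such that
\[ \#S_k\le N_k,\qquad N_k^{1/m}e_p(\mu;S_k)\le q_Y+1/k. \]
Put $X_k:=X_{k-1}\cup S_k$. The finite set $X_k\setminus B_V$ has positive distance from $B_V$, so the same observation gives $\lQ^{[X_k]}(\mu)\ge q_V$. Choose $M_k\ge k$ with $M_k^{1/m}e^{[X_k]}_{M_k,p}(\mu)\ge q_V-1/k$, and put $\delta_k:=\min\{\delta_{k-1},M_k^{-1/m}/k\}$.

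The set $X:=\bigcup_kX_k$ is compact, because $\delta_k\to0$. The choice of $S_k$ gives $\lQ^{[X]}(\mu)=q_Y$. Every point of $X$ is within $\delta_k$ of $X_k$, so
\[ M_k^{1/m}e^{[X]}_{M_k,p}(\mu)\ge q_V-(1+\omega_m^{1/p})/k. \]
Thus $\uQ^{[X]}(\mu)\ge q_V$. Finally, $\mu$ is $(p,m)$-quantizable on $X$ by \eqref{eq:bounded}, so the reverse inequality follows from Theorem~\ref{thm:rect}(i).
\end{proof}

By Theorems~\ref{thm:rect} and \ref{thm:counter}(ii), the remaining case $m=2$ of the question in the introduction has a positive answer if and only if $c_p(V)=C_p(V)$ for every normed plane $V$. We have not been able to decide this.

\end{document}
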